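\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[mathscr]{euscript}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\PY}{\mathcal{P}(\mathcal{Y})}
\newcommand{\PW}{\mathscr{P}(\mathscr{W})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dnu}{\,\mathrm{d}\nu}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{A Short Proof of the Minimax Theorem\\ for the R\'enyi Capacity and Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The equality of the R\'enyi capacity and radius, the existence of a unique R\'enyi center, and the convergence of the R\'enyi means to that center are given a short, self-contained proof. It covers every order in $(0,\infty]$ and every set of probability measures on an arbitrary measurable space. A closed divergence ball is attached to each prior. Any two of these balls are shown to meet, because an interval is connected. The center is then obtained as their only common point, because the total variation metric is complete. No optimal prior, reduction to finite sets, compactness argument, or general minimax theorem is used. The van Erven-Harremo\"es bound and the extension to convex constraint sets are recovered as well.
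\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The size of a set $\W$ of probability measures can be quantified in two ways. One can ask how much information an observation carries about the measure that produced it, and maximize over the priors on $\W$; this gives a capacity. One can also ask for the smallest divergence ball containing $\W$; this gives a radius. For the Kullback-Leibler divergence, Kemperman \cite{kemperman} proved that the two numbers agree on every measurable space and that, when they are finite, the smallest ball has a unique center. Nakibo\u{g}lu \cite[Thm.~1]{nakiboglu} proved the same for the R\'enyi divergence of every positive order, and deduced from it a conjecture of van Erven and Harremo\"es \cite[Conjecture~1]{ervenH}.

In this paper we give a simpler proof of Nakibo\u{g}lu's theorem, which is restated in full as Theorem~\ref{thm:main}. The idea is the following. Each prior $p$ determines a set $\B_p$, consisting of the probability measures whose divergence from the members of $\W$, averaged according to $p$, does not exceed the capacity. A center is a point lying in every $\B_p$. These sets are closed, and $\B_p$ is small when $p$ is nearly optimal. In a complete metric space it therefore suffices to know that they meet \emph{in pairs}. They do: as the prior moves along the segment from $p_0$ to $p_1$, its R\'enyi mean travels from $\B_{p_0}$ to $\B_{p_1}$ without leaving their union.

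We review the earlier proofs in \S\ref{sec:previous}, say what is new in \S\ref{sec:contributions}, and fix the notation in \S\ref{sec:notation}. Only the last of these is needed for what follows.

\subsection{Earlier Proofs and Related Ideas}\label{sec:previous}
The closest work is \cite{nakiboglu}, whose proof follows Kemperman's plan and has two stages. The first stage, \cite[Lemma~17]{nakiboglu}, treats finite $\W$. An optimal prior is obtained from the compactness of the simplex and the continuity of the R\'enyi information in the prior \cite[Lemmas~6, 16]{nakiboglu}. That prior is then perturbed, and a limit is taken to show that its R\'enyi mean is the center. The second stage builds an increasing sequence of finite subsets of $\W$, shows that their centers converge, and passes to the limit again. The same plan is used for the Augustin center in \cite{nakibogluA}, and a reduction to finite subfamilies is also the route taken in the recent paper \cite[Appendix~A]{bondaschiG}.

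The other results known to us cover part of the theorem. Csisz\'ar \cite[Prop.~1]{csiszar95} proved that capacity equals radius when both $\W$ and the output set are finite. Van Erven and Harremo\"es \cite[Thm.~34]{ervenH} did so for finite output sets, using Sion's minimax theorem. Haussler \cite{haussler} treated order one, and Gushchin and Zhdanov \cite{gushchinZ} treated $f$-divergences, on Polish spaces. As reported in \cite{nakiboglu}, a result of Augustin \cite[Thm.~$26.6'$]{augustin} implies the theorem for the orders in $(0,2)$.

Our argument combines three known ideas.
\begin{itemize}
\item The identity in Lemma~\ref{lem:sibson} is due to Sibson \cite{sibson}, and to Tops\o{}e \cite{topsoe} for order one.
\item Turning near optimality into the Cauchy property by a Pinsker-type inequality, and then invoking lower semicontinuity, is the device of \cite{kemperman} and \cite{nakiboglu}. Csisz\'ar \cite{csiszar75} used it for information projections.
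\item Using connectedness to show that two level sets meet is the basic step in the elementary proofs of the minimax theorems by Jo\'o \cite{joo} and Komiya \cite{komiya}; see also Frenk and Kassay \cite{frenkK}. There it is followed by an induction, which gives the finite intersection property, and by a compactness argument.
\end{itemize}

\subsection{Main Contributions}\label{sec:contributions}
The theorems below are those of \cite{nakiboglu}; our contribution is the proof.
\begin{enumerate}[(1)]
\item We observe that for the R\'enyi center the two-set step of the level set method is already enough. The induction and the compactness argument can both be dropped, since the sets $\B_p$ include sets of arbitrarily small diameter. The two-set step itself takes only a few lines, because the R\'enyi means supply an explicit path. To our knowledge this route has not been used for the capacity-radius problem.
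\item As a result, the first stage of the earlier proof disappears, along with the finite subsets of the second stage. We use no continuity or concavity property of the R\'enyi information, no optimal prior, and no perturbation estimate. Existence, uniqueness, and convergence all come from one application of completeness.
\item No result about information measures is quoted without proof. The argument consists of Lemma~\ref{lem:two} and the proof following it. The standard facts that it shares with \cite{nakiboglu}, Lemmas~\ref{lem:div} and~\ref{lem:sibson}, are proved here from the definitions.
\end{enumerate}

\subsection{Notational Conventions}\label{sec:notation}
Throughout, $(\mathscr{Y},\mathcal{Y})$ is a measurable space, $\PY$ is the set of probability measures on it, $\W$ is a non-empty subset of $\PY$, and $\alpha\in(0,\infty]$. A \emph{prior} is a finitely supported probability mass function on $\W$, and $\PW$ is the set of priors. Sums and maxima involving a prior $p$ run over its support, $\supp p$. We write $\wedge$ for the minimum and $\vee$ for the maximum.

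Countably many finite measures are always dominated by a single probability measure $\nu$. Each computation below involves only countably many measures, and we use the same letter for a measure and for its density with respect to such a $\nu$. Nothing we define depends on the choice of $\nu$, and $\W$ itself need not be dominated.

The total variation norm is $\norm{\mu}=\int|\mu|\dnu$, and all topological statements about measures refer to it. By the Riesz-Fischer theorem for $L^1(\nu)$, the metric space $\PY$ is complete, and every convergent sequence in it has a subsequence whose densities converge $\nu$-a.e.\ to the density of the limit.

\section{Preliminaries}\label{sec:prelim}
We first define the R\'enyi divergence and prove the two properties of it that we need. We then define the R\'enyi mean, information, and capacity as in \cite{nakiboglu}, and verify Sibson's identity.

\subsection{The R\'enyi Divergence}
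\begin{definition}\label{def:div}
For $w,q\in\PY$, \emph{the order $\alpha$ R\'enyi divergence} is
\begin{equation}\label{eq:div}
D_\alpha(w\|q)\triangleq
\begin{cases}
\frac{1}{\alpha-1}\ln\int w^\alpha q^{1-\alpha}\dnu & \alpha\notin\{1,\infty\}\\[2pt]
\int w\ln\frac{w}{q}\dnu & \alpha=1\\[2pt]
\ln\inf\{\gamma: w\le\gamma q\ \ \nu\text{-a.e.}\} & \alpha=\infty.
\end{cases}
\end{equation}
The integrands are zero where $w=0$. Where $w>0=q$, they are zero for $\alpha<1$ and infinite for $\alpha\ge1$.
\end{definition}

Stronger forms of both parts of the next lemma can be found in \cite[Thms.~15, 31]{ervenH}. The weaker forms suffice here and are quick to prove.

\begin{lemma}\label{lem:div}
Let $w,q\in\PY$.
\begin{enumerate}[(a)]
\item $D_\alpha(w\|q)\ge\frac{\alpha\wedge1}{4}\norm{w-q}^2$.
\item If $w_i\to w$ and $q_i\to q$ in $\PY$, then $D_\alpha(w\|q)\le\liminf_i D_\alpha(w_i\|q_i)$.
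\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b=\int\sqrt{wq}\dnu$. The Cauchy-Schwarz inequality gives
\[
\norm{w-q}^2\le\int(\sqrt w-\sqrt q)^2\dnu\int(\sqrt w+\sqrt q)^2\dnu=4(1-b^2)\le-4\ln b^2=4D_{1/2}(w\|q).
\]
It remains to check that $D_\alpha\ge(\alpha\wedge1)D_{1/2}$. The quantity $e^{D_\alpha(w\|q)}$ is the power mean of order $\alpha-1$ of the ratio $w/q$ under the probability measure $w$. Power means are nondecreasing in their order by Jensen's inequality, so $D_\alpha\ge D_{1/2}$ for $\alpha\ge\frac12$. For $\alpha<\frac12$, H\"older's inequality gives $\int w^\alpha q^{1-\alpha}\dnu=\int(\sqrt{wq})^{2\alpha}q^{1-2\alpha}\dnu\le b^{2\alpha}$, so $D_\alpha\ge\frac{\alpha}{1-\alpha}D_{1/2}\ge\alpha D_{1/2}$.

(b) After passing to a subsequence, we may assume that the lower limit is a limit $\ell$ and that the densities converge $\nu$-a.e. For $\alpha<1$, $\alpha=1$, and $1<\alpha<\infty$, consider respectively
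\[
\alpha w+(1-\alpha)q-w^\alpha q^{1-\alpha},\qquad w\ln\tfrac wq-w+q,\qquad w^\alpha q^{1-\alpha}.
\]
Each is a non-negative lower semicontinuous function of the pair of values $(w,q)\in[0,\infty)^2$. Their integrals are $1-e^{(\alpha-1)D_\alpha}$, $D_1$, and $e^{(\alpha-1)D_\alpha}$, each a continuous and strictly increasing function of the divergence. Hence the claim follows from Fatou's lemma. For $\alpha=\infty$ and any $\gamma>e^{\ell}$, we have $w_i\le\gamma q_i$ for all large $i$, and therefore $w\le\gamma q$.
\end{proof}

\subsection{The R\'enyi Mean, Information, and Capacity}
\begin{definition}\label{def:mean}
For $p\in\PW$, \emph{the mean measure} $\mu_{\alpha,p}$ and \emph{the R\'enyi mean} $q_{\alpha,p}$ are given by
\[
\mu_{\alpha,p}\triangleq
\begin{cases}
\left(\sum_w p(w)\,w^\alpha\right)^{1/\alpha}&\alpha<\infty\\
\max_{w\in\supp p}w&\alpha=\infty,
\end{cases}
\qquad\qquad
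q_{\alpha,p}\triangleq\frac{\mu_{\alpha,p}}{\norm{\mu_{\alpha,p}}}.
\]
\emph{The R\'enyi information} and \emph{the R\'enyi capacity} are
\[
I_\alpha(p;\W)\triangleq
\begin{cases}
\frac{\alpha}{\alpha-1}\ln\norm{\mu_{\alpha,p}}&\alpha\notin\{1,\infty\}\\
\sum_w p(w)D_1(w\|q_{1,p})&\alpha=1\\
\ln\norm{\mu_{\infty,p}}&\alpha=\infty,
\end{cases}
\qquad\qquad
C_{\alpha,\W}\triangleq\sup_{p\in\PW}I_\alpha(p;\W).
\]
\end{definition}

The density $\mu_{\alpha,p}$ is at most $\sum_{w\in\supp p}w$ and at least a positive multiple of each $w\in\supp p$. Thus $0<\norm{\mu_{\alpha,p}}<\infty$, and $I_\alpha(p;\W)$ is finite.

Let $p\circledast\W$ and $p\otimes q$ be the probability measures on $(\supp p)\times\mathscr{Y}$ with densities $p(w)w(y)$ and $p(w)q(y)$. We abbreviate the divergence between them as
\[
J_\alpha(p,q)\triangleq D_\alpha(p\circledast\W\,\|\,p\otimes q).
\]
Substituting the densities into \eqref{eq:div} shows that $J_\alpha(p,q)$ is an average of the divergences $D_\alpha(w\|q)$:
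\begin{equation}\label{eq:J}
J_\alpha(p,q)=
\begin{cases}
\frac{1}{\alpha-1}\ln\sum_w p(w)\,e^{(\alpha-1)D_\alpha(w\|q)}&\alpha\notin\{1,\infty\}\\
\sum_w p(w)D_1(w\|q)&\alpha=1\\
\max_{w\in\supp p}D_\infty(w\|q)&\alpha=\infty.
\end{cases}
\end{equation}
This average never exceeds the largest of the divergences being averaged, and it equals $D_\alpha(w\|q)$ when $p$ is the point mass at $w$. Hence
\begin{equation}\label{eq:sup}
\sup_{p\in\PW}J_\alpha(p,q)=\sup_{w\in\W}D_\alpha(w\|q)\qquad\forall q\in\PY.
\end{equation}

\begin{lemma}[Sibson's identity]\label{lem:sibson}
For all $p\in\PW$ and $q\in\PY$,
\begin{equation}\label{eq:sibson}
J_\alpha(p,q)=I_\alpha(p;\W)+D_\alpha(q_{\alpha,p}\|q).
\end{equation}
In particular, $I_\alpha(p;\W)=J_\alpha(p,q_{\alpha,p})=\min_{q\in\PY}J_\alpha(p,q)$.
\end{lemma}

\begin{proof}
For $\alpha\notin\{1,\infty\}$ and for $\alpha=1$, integrate the respective pointwise identities
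\begin{align*}
\sum\nolimits_w p(w)\,w^\alpha q^{1-\alpha}&=\norm{\mu_{\alpha,p}}^\alpha\,q_{\alpha,p}^{\alpha}\,q^{1-\alpha},\\
\sum\nolimits_w p(w)\,w\ln\tfrac wq&=\sum\nolimits_w p(w)\,w\ln\tfrac{w}{q_{1,p}}+q_{1,p}\ln\tfrac{q_{1,p}}{q}.
\end{align*}
For $\alpha=\infty$, note that $w\le\gamma q$ for all $w\in\supp p$ if and only if $\norm{\mu_{\infty,p}}\,q_{\infty,p}\le\gamma q$. The last assertion holds because the divergence is non-negative by Lemma~\ref{lem:div}-(a) and vanishes when its arguments coincide.
\end{proof}

\section{The R\'enyi Center}\label{sec:center}
We prove the following theorem in \S\ref{sec:proof} and derive the van Erven-Harremo\"es bound from it in \S\ref{sec:ehb}.

\begin{theorem}[{\cite[Thm.~1]{nakiboglu}}]\label{thm:main}
Let $\alpha\in(0,\infty]$ and let $\W$ be a non-empty subset of $\PY$. Then
\begin{align}
C_{\alpha,\W}
&=\sup_{p\in\PW}\,\inf_{q\in\PY}D_\alpha(p\circledast\W\|p\otimes q)\label{eq:maxmin}\\
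&=\inf_{q\in\PY}\,\sup_{p\in\PW}D_\alpha(p\circledast\W\|p\otimes q)\label{eq:minmax}\\
&=\inf_{q\in\PY}\,\sup_{w\in\W}D_\alpha(w\|q).\label{eq:radius}
\end{align}
When $C_{\alpha,\W}$ is finite, exactly one probability measure $q_{\alpha,\W}$, the R\'enyi center, satisfies
\begin{equation}\label{eq:center}
C_{\alpha,\W}=\sup_{p\in\PW}D_\alpha(p\circledast\W\|p\otimes q_{\alpha,\W})=\sup_{w\in\W}D_\alpha(w\|q_{\alpha,\W}).
\end{equation}
In that case, whenever $p^{(1)},p^{(2)},\ldots$ are priors with $I_\alpha(p^{(i)};\W)\to C_{\alpha,\W}$, the R\'enyi means $q_{\alpha,p^{(i)}}$ form a Cauchy sequence in total variation and converge to $q_{\alpha,\W}$.
\end{theorem}

\subsection{Two Priors at a Time}\label{sec:proof}
Suppose that $C_{\alpha,\W}$ is finite. For each prior $p$ define
\[
\B_p\triangleq\{q\in\PY: J_\alpha(p,q)\le C_{\alpha,\W}\},
\qquad
r(p)\triangleq2\sqrt{\tfrac{C_{\alpha,\W}-I_\alpha(p;\W)}{\alpha\wedge1}}.
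\]
By \eqref{eq:sibson}, $\B_p$ is the divergence ball $\{q: D_\alpha(q_{\alpha,p}\|q)\le C_{\alpha,\W}-I_\alpha(p;\W)\}$. Hence it contains $q_{\alpha,p}$, it is closed by Lemma~\ref{lem:div}-(b), and Lemma~\ref{lem:div}-(a) gives
\begin{equation}\label{eq:small}
\norm{q-q_{\alpha,p}}\le r(p)\qquad\forall q\in\B_p.
\end{equation}

\begin{lemma}\label{lem:two}
If $C_{\alpha,\W}<\infty$, then $\B_{p_0}\cap\B_{p_1}\neq\emptyset$ for all $p_0,p_1\in\PW$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $p_t=(1-t)p_0+tp_1$ and $q_t=q_{\alpha,p_t}$. Since $p_t$ is a prior, $q_t\in\B_{p_t}$.

If $\alpha=\infty$, then $J_\infty(p_{1/2},q)=J_\infty(p_0,q)\vee J_\infty(p_1,q)$ by \eqref{eq:J}. Thus $q_{1/2}$ lies in both sets.

If $\alpha<\infty$, then \eqref{eq:J} expresses $J_\alpha(p,q)$ as a monotone function of a quantity that is affine in $p$. So $J_\alpha(p_t,q)\ge J_\alpha(p_0,q)\wedge J_\alpha(p_1,q)$, and consequently
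\[
q_t\in\B_{p_0}\cup\B_{p_1}\qquad\forall t\in[0,1].
\]
The density $\mu_{\alpha,p_t}=\big((1-t)\mu_{\alpha,p_0}^\alpha+t\mu_{\alpha,p_1}^\alpha\big)^{1/\alpha}$ is pointwise continuous in $t$ and at most $\mu_{\alpha,p_0}+\mu_{\alpha,p_1}$. By dominated convergence, $t\mapsto\mu_{\alpha,p_t}$ is continuous in total variation, and so is its normalization $t\mapsto q_t$. Therefore the sets $\{t:q_t\in\B_{p_0}\}$ and $\{t:q_t\in\B_{p_1}\}$ are closed. They cover $[0,1]$, the first contains $0$, and the second contains $1$. Since $[0,1]$ is connected, they intersect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sibson} gives \eqref{eq:maxmin}, and it also gives
\begin{equation}\label{eq:weak}
\sup_{p\in\PW}J_\alpha(p,q)\ge C_{\alpha,\W}\qquad\forall q\in\PY.
\end{equation}
In view of \eqref{eq:sup}, this settles the case $C_{\alpha,\W}=\infty$. Assume $C_{\alpha,\W}<\infty$. Equality holds in \eqref{eq:weak} precisely when $q\in\bigcap_p\B_p$. By \eqref{eq:sup} again, all remaining assertions follow once we show that this intersection is a single point and that the R\'enyi means converge to it.

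Take any priors $p^{(i)}$ with $I_\alpha(p^{(i)};\W)\to C_{\alpha,\W}$; such sequences exist by the definition of the capacity. Write $q^{(i)}=q_{\alpha,p^{(i)}}$ and $r_i=r(p^{(i)})$, so that $r_i\to0$.
\begin{enumerate}[(i)]
\item \emph{The means converge.} By Lemma~\ref{lem:two}, $\B_{p^{(i)}}$ and $\B_{p^{(j)}}$ share a point, so $\norm{q^{(i)}-q^{(j)}}\le r_i+r_j$ by \eqref{eq:small}. Thus $\{q^{(i)}\}$ is a Cauchy sequence. Let $q^*\in\PY$ be its limit.
\item \emph{The limit lies in every $\B_p$.} Given $p$, use Lemma~\ref{lem:two} to choose $s_i\in\B_p\cap\B_{p^{(i)}}$. Then $\norm{s_i-q^{(i)}}\le r_i$, so $s_i\to q^*$. Since $\B_p$ is closed, $q^*\in\B_p$.
\item \emph{No other point does.} If $q\in\bigcap_p\B_p$, then $\norm{q-q^{(i)}}\le r_i$ for all $i$, so $q=q^*$.
\end{enumerate}
Hence $\bigcap_p\B_p=\{q^*\}$. The left-hand side does not involve the sequence $\{p^{(i)}\}$, so every such sequence yields the same limit $q_{\alpha,\W}\triangleq q^*$.
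\end{proof}

\subsection{The van Erven-Harremo\"es Bound}\label{sec:ehb}
The inequality conjectured in \cite{ervenH} follows from Theorem~\ref{thm:main} in the same way as in \cite{nakiboglu}. We include the step for completeness.

\begin{lemma}[{\cite[Lemma~19]{nakiboglu}}]\label{lem:ehb}
If $C_{\alpha,\W}<\infty$, then every $q\in\PY$ satisfies
\[
\sup_{w\in\W}D_\alpha(w\|q)\ge C_{\alpha,\W}+D_\alpha(q_{\alpha,\W}\|q).
\]
\end{lemma}

\begin{proof}
Let $p^{(i)}$ and $q^{(i)}$ be as above. By \eqref{eq:sup} and \eqref{eq:sibson},
\[
\sup_{w\in\W}D_\alpha(w\|q)=\sup_{p\in\PW}J_\alpha(p,q)\ge I_\alpha(p^{(i)};\W)+D_\alpha(q^{(i)}\|q).
\]
Let $i\to\infty$ and apply Lemma~\ref{lem:div}-(b).
\end{proof}

\section{An Example}\label{sec:example}
The smallest non-trivial case shows why Lemma~\ref{lem:two} treats the order infinity separately, and why it needs the whole segment between the two priors.

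\begin{example}\label{eg:binary}
Let $\mathscr{Y}=\{0,1\}$ and $\W=\{w_0,w_1\}$, where $w_k$ is the unit mass at $k$. Let $p_k$ be the prior concentrated on $w_k$. Then $J_\alpha(p_k,q)=-\ln q(k)$ and $C_{\alpha,\W}=\ln2$ for every order. Hence $\B_{p_k}=\{q:q(k)\ge\frac12\}$, and the two balls meet only at the uniform distribution, which is the center.

For finite $\alpha$, the mean $q_t$ is proportional to $((1-t)^{1/\alpha},t^{1/\alpha})$, and it crosses from one ball to the other at $t=\frac12$. For $\alpha=\infty$, it is uniform for all $t\in(0,1)$ and jumps at the endpoints, so the path is not continuous.

If only the priors $p_0$ and $p_1$ were allowed, the largest information would be zero, and the corresponding balls would be the disjoint sets $\{w_0\}$ and $\{w_1\}$. The minimax equality would then fail, since $\inf_q\max_k J_\alpha(p_k,q)=\ln2$.
\end{example}

\section{Discussion}\label{sec:discussion}
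The proof rests on two geometric facts about the closed sets $\B_p$: any two of them meet, and some of them are arbitrarily small. The first comes from the convexity of the set of priors, and the second from Sibson's identity and a Pinsker-type inequality. Only the second requires the order to be positive in an essential way, as no such inequality holds for order zero. The set of priors enters through nothing but its convexity, so the constrained problem needs no additional idea; it is treated in the Appendix.

The argument never asks whether the capacity is attained by a prior. In general it is not \cite[Examples~2, 4]{nakiboglu}, and this is what leads the earlier proof through finite subsets of $\W$. The continuity and equicontinuity results of \cite{nakiboglu} are of interest in their own right and are not reproved here, but the existence of the R\'enyi center does not depend on them.

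\appendix[The Constrained R\'enyi Capacity]
For a non-empty set $\A\subset\PW$, let $C_{\alpha,\W,\A}\triangleq\sup_{p\in\A}I_\alpha(p;\W)$.

\begin{theorem}[{\cite[Thm.~2, Lemma~25]{nakiboglu}}]\label{thm:constrained}
Let $\alpha\in(0,\infty]$ and let $\A$ be a non-empty convex subset of $\PW$. Then
\[
C_{\alpha,\W,\A}=\sup_{p\in\A}\,\inf_{q\in\PY}J_\alpha(p,q)=\inf_{q\in\PY}\,\sup_{p\in\A}J_\alpha(p,q).
\]
When this value is finite, the last infimum is attained at exactly one point $q_{\alpha,\W,\A}$. This point is the total variation limit of $q_{\alpha,p^{(i)}}$ for every sequence of priors in $\A$ with $I_\alpha(p^{(i)};\W)\to C_{\alpha,\W,\A}$, and
\[
\sup_{p\in\A}J_\alpha(p,q)\ge C_{\alpha,\W,\A}+D_\alpha(q_{\alpha,\W,\A}\|q)\qquad\forall q\in\PY.
\]
\end{theorem}

\begin{proof}
Replace $\PW$ by $\A$ and $C_{\alpha,\W}$ by $C_{\alpha,\W,\A}$ throughout \S\ref{sec:center}, including in the definitions of $\B_p$ and $r(p)$. In Lemma~\ref{lem:two}, the convexity of $\A$ ensures that $p_t\in\A$, and hence that $q_t\in\B_{p_t}$. The only other property of $\PW$ used in \S\ref{sec:center} is \eqref{eq:sup}. It serves only to rewrite a supremum over priors as a supremum over $\W$, which the present statement does not require.
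\end{proof}

\begin{thebibliography}{99}
\bibitem{augustin} U.~Augustin, \emph{Noisy Channels}. Habilitation thesis, Universit\"at Erlangen-N\"urnberg, 1978.
\bibitem{bondaschiG} M.~Bondaschi and M.~Gastpar, ``Batch universal prediction via conditional additive smoothing,'' arXiv:2610.41859, 2026.
\bibitem{csiszar75} I.~Csisz\'ar, ``$I$-divergence geometry of probability distributions and minimization problems,'' \emph{Ann. Probab.}, 3(1):146--158, 1975.
\bibitem{csiszar95} I.~Csisz\'ar, ``Generalized cutoff rates and R\'enyi's information measures,'' \emph{IEEE Trans. Inf. Theory}, 41(1):26--34, 1995.
\bibitem{ervenH} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback-Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, 60(7):3797--3820, 2014. arXiv:1206.2459.
\bibitem{frenkK} J.~B.~G.~Frenk and G.~Kassay, ``The level set method of Jo\'o and its use in minimax theory,'' \emph{Math. Program.}, 105(1):145--155, 2006.
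\bibitem{gushchinZ} A.~A.~Gushchin and D.~A.~Zhdanov, ``A minimax result for $f$-divergences,'' in \emph{From Stochastic Calculus to Mathematical Finance}, pp.~287--294, Springer, 2006.
\bibitem{haussler} D.~Haussler, ``A general minimax result for relative entropy,'' \emph{IEEE Trans. Inf. Theory}, 43(4):1276--1280, 1997.
\bibitem{joo} I.~Jo\'o, ``A simple proof for von Neumann's minimax theorem,'' \emph{Acta Sci. Math. (Szeged)}, 42:91--94, 1980.
\bibitem{kemperman} J.~H.~B.~Kemperman, ``On the Shannon capacity of an arbitrary channel,'' \emph{Indag. Math.}, 77(2):101--115, 1974.
\bibitem{komiya} H.~Komiya, ``Elementary proof for Sion's minimax theorem,'' \emph{Kodai Math. J.}, 11(1):5--7, 1988.
\bibitem{nakiboglu} B.~Nakibo\u{g}lu, ``The R\'enyi capacity and center,'' \emph{IEEE Trans. Inf. Theory}, 65(2):841--860, 2019. arXiv:1608.02424.
\bibitem{nakibogluA} B.~Nakibo\u{g}lu, ``The Augustin capacity and center,'' \emph{Probl. Inf. Transm.}, 55(4):299--342, 2019. arXiv:1803.07937.
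\bibitem{sibson} R.~Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 14(2):149--160, 1969.
\bibitem{topsoe} F.~Tops\o{}e, ``An information theoretical identity and a problem involving capacity,'' \emph{Studia Sci. Math. Hungar.}, 2:291--292, 1967.
\end{thebibliography}
\end{document}
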